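\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Curvature and Helly-type theorems for line transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that line transversals to pairwise disjoint translates of a smooth convex body in $\R^3$ satisfy a Helly-type theorem if and only if the body has everywhere positive Gaussian curvature. The same criterion applies to congruent copies. In every dimension $d\ge4$, positive curvature is no longer sufficient.
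\end{abstract}

\maketitle

\section{Introduction}

A line that meets all the sets of a family in $\R^d$ is called a \emph{line transversal}, or simply a \emph{transversal}, of that family. A class of finite families has a \emph{finite Helly number} if there is an integer $h$ such that a family in the class has a transversal as soon as all its subfamilies of at most $h$ members have one. Call a convex body \emph{smooth} if its boundary is of class $C^\infty$. Our main result decides which smooth bodies in $\R^3$ admit such a theorem.

\begin{theorem}\label{thm:main}
For a smooth convex body $K\subset\R^3$ the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item The Gaussian curvature of $\partial K$ is everywhere positive.
\item Families of pairwise disjoint translates of $K$ have a finite Helly number.
\item Families of pairwise disjoint congruent copies of $K$ have a finite Helly number.
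\end{enumerate}
\end{theorem}

\noindent
For the positive direction the bodies need not be congruent, and they need not be smooth if they keep some distance from each other. Let $\rho\ge1$. A convex body $K$ is \emph{$\rho$-convex} if, for every $x\in\partial K$ and every outer unit normal $N$ at $x$, it lies in the ball of radius $\rho$ centered at $x-\rho N$. Examples are intersections of balls of radius $\rho$ and bodies of constant width at most $\rho$. A \emph{$\rho$-ovaloid} is a smooth convex body whose principal curvatures lie in $[1/\rho,\rho]$, and whose second fundamental form has its first three covariant derivatives bounded by $\rho$.

\begin{theorem}\label{thm:helly}
For every $\rho\ge1$, each of the following classes of finite families in $\R^3$ has a finite Helly number:
\begin{enumerate}[\upshape(a)]
\item families of pairwise disjoint $\rho$-ovaloids;
\item families of $\rho$-convex bodies at mutual distances at least $1/\rho$.
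\end{enumerate}
\end{theorem}

\noindent
Both parts fail in all higher dimensions, already for translates of a quartic of revolution with positive curvature.

\begin{theorem}\label{thm:four}
Let $d\ge4$, let $\eps>0$ be sufficiently small, and let
\[K_\eps=\{(t,y)\in\R\times\R^{d-1}: |y|^2+\eps t^2+t^4\le1\}.\]
Families of translates of $K_\eps$ at mutual distances at least $1$ do not have a finite Helly number.
\end{theorem}

\bigskip

To prove Theorem~\ref{thm:helly} we take a large family that is minimal without a transversal. For each member $P$ we choose the transversal $\ell_P$ of the remaining members that passes closest to $P$. In the four-dimensional space of lines, the other chosen lines then lie in a thin double cusp with apex $\ell_P$ (Lemma~\ref{lem:cusp}, which carries most of the work). For most $P$, the curvature of $P$ excludes one half of that cusp. Three such members would give a triangle whose three angles are all close to zero.

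\subsection{Context and motivation}

Danzer~\cite{danzer} proved that disjoint unit disks in the plane have Helly number~$5$. Gr\"unbaum~\cite{grunbaum} conjectured the same for disjoint translates of any planar convex body, and Tverberg~\cite{tverberg} proved it. In space the answer depends on the shape. Holmsen, Katchalski and Lewis~\cite{hkl} showed that disjoint unit balls in $\R^3$ have a finite Helly number, as Danzer had conjectured, and Cheong, Goaoc, Holmsen and Petitjean~\cite{cghp} extended this to all dimensions. On the other hand, Holmsen and Matou\v{s}ek~\cite{hm} constructed, for every $h$, a convex body in $\R^3$ whose disjoint translates have Helly number larger than $h$. This raises the question of which property of the ball is responsible for its Helly theorem.

\bigskip

The known proofs for balls rest on the convexity of the set of directions of the transversals that meet the balls in a given order; see Borcea, Goaoc and Petitjean~\cite{bgp}. This comes from computations that are specific to balls. Topological Helly theorems~\cite{cgg,gpptw} ask for less, namely for bounded Betti numbers of the spaces of transversals of all subfamilies. With this in view, Cheong, Goaoc and Holmsen~\cite{cgh,cgh24} proved that the components of the space of transversals to disjoint open convex sets in $\R^3$ are acyclic. Their conjecture that this persists in all dimensions was disproved by Jiang and Tancer~\cite{jt}. In $\R^3$ their theorem leaves the task of bounding the number of components, which can be infinite already for four compact convex sets~\cite{cgh}. Our proof neither uses nor provides such a bound.

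\bigskip

For curved bodies other than balls, the closest result that we know of is local. Goaoc, K\"onig and Petitjean~\cite{gkp} showed, under a non-tangency assumption, that an isolated transversal of a family of semialgebraic ovaloids in $\R^3$ is already isolated for a subfamily of bounded size. We know of no earlier global Helly-type theorem for lines that covers translates of a smooth body in $\R^3$ other than an ellipsoid, or congruent copies of a smooth body other than a ball.

Several ingredients come from earlier work. Linearizing tangency conditions in the space of lines is standard in the study of isolated transversals~\cite{acgr,cgh12,gkp}, and the optimality condition that we use is that of John~\cite{john}. That far apart members of a large family control its transversals was exploited for hyperplanes by Aronov, Goodman, Pollack and Wenger~\cite{agpw}. Our counterexample in $\R^3$ is an infinitesimal form of the constructions on the hyperbolic paraboloid in~\cite{hm,cgh}.

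\section{Background}

Points of $\R^d$ are written $(t,y)\in\R\times\R^{d-1}$. A line that is not orthogonal to the $t$-axis is the graph of an affine map $\ell(t)=u+tv$, and we orient it by increasing $t$. These maps form a vector space of dimension $2d-2$, in which the $t$-axis is the origin. We write $\dot\ell=v$ for the slope and put $|\ell|^2=|u|^2+|v|^2$. Differences of lines are called \emph{displacements} and are denoted by $\delta$. Until Section~\ref{s:examples} we have $d=3$.

\bigskip

We need two standard facts on a $\rho$-ovaloid $K$. First, by Blaschke's rolling theorems~\cite[Section~3.2]{schneider}, $K$ is $\rho$-convex and every boundary point of $K$ lies in a ball of radius $1/\rho$ contained in $K$. Second, suppose that the outer normal at $p\in\partial K$ makes an angle of at most $\pi/4$ with a coordinate direction. Then, near $p$, the body $K$ is the region below the graph of a concave function of the other two coordinates. The size of this neighborhood, a lower bound on the concavity, and upper bounds on the derivatives of orders $1$ to $5$ depend only on $\rho$.

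\bigskip

Let $K$ be a $\rho$-convex body with $C^1$ boundary and support function $h_K$. The line $\ell(t)=u+tv$ meets $K$ exactly when $u$ lies in the \emph{shadow} $\{y-tv:(t,y)\in K\}$. The signed distance from $u$ to the shadow is
\[g_K(\ell)=\max_{|n|=1}\bigl(\ip nu-h_K(-\ip nv,n)\bigr).\]
So $\ell$ meets $K$ if $g_K(\ell)\le0$, and is tangent to $K$ if $g_K(\ell)=0$. Suppose that $g_K(\ell)\ge0$. The shadow has $C^1$ boundary, so the maximum is attained at a unique vector $n_K$. Let $x_K=(t_K,y_K)$ be the unique point of $K$ with outer normal $(-\ip{n_K}v,n_K)$. Its shadow is the point of the shadow of $K$ nearest to $u$, so
\[\ell(t_K)=y_K+g_K(\ell)\,n_K.\]
The \emph{contact form} of $K$ at $\ell$ is the linear form
\[\omega_K(\delta)=\ip{n_K}{\delta(t_K)}.\]

\begin{lemma}\label{lem:contact}
If $g_K(\ell)\ge0$, then $g_K$ is differentiable at $\ell$ with differential $\omega_K$. If moreover $g_K(\ell)\le6\rho$, the line $\ell+\delta$ meets $K$, and both lines have slopes of norm at most $1$, then
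\begin{equation}\label{eq:basic}
\omega_K(\delta)\le\rho\,\ip{n_K}{\dot\delta}^2-\frac{|\delta(t_K)|^2}{12\rho}.
\end{equation}
\end{lemma}

\begin{proof}
As $K$ is strictly convex, $h_K$ is $C^1$ away from the origin, and its gradient is the point of support. A maximum of a compact family of $C^1$ functions is differentiable wherever the maximizer is unique, with the differential of the maximizing function. This gives the first claim.

Write $g=g_K(\ell)$, $n=n_K$, $N=(-\ip nv,n)$ and $w=\delta(t_K)+gn$. Let $x$ be a point of $K$ on $\ell+\delta$. Then $x-x_K=(s,\,w+s(v+\dot\delta))$ for some $s$. The bound on the slope gives $|x-x_K|^2\ge s^2/2+|w|^2/3$. Since $K$ is $\rho$-convex and $|N|\ge1$,
\[\ip nw+s\ip n{\dot\delta}=\ip N{x-x_K}\le-\frac{|x-x_K|^2}{2\rho}\le-\frac{s^2}{4\rho}-\frac{|w|^2}{6\rho}.\]
Hence $\ip nw\le\rho\ip n{\dot\delta}^2-|w|^2/(6\rho)$. To conclude, use $\omega_K(\delta)=\ip nw-g$, $g\ge g^2/(6\rho)$ and $|w|^2+g^2\ge|\delta(t_K)|^2/2$.
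\end{proof}

\section{Confining transversals to a cusp}

In this section and the next, $\rho$ is fixed and all other objects depend on an index that tends to infinity and that we suppress. Limits and the symbols $O$ and $o$ refer to this index, and $c$ denotes positive constants independent of it. We pass to subsequences freely, so that bounded quantities converge, and we mark limits by a superscript $\infty$.

\bigskip

If two disjoint ovaloids touch a line at almost the same point, their contact forms almost cancel. The first lemma recovers a usable constraint from what is left. It is the only place where we need higher derivatives.

\begin{lemma}\label{lem:pair}
Let $K_1,K_2$ be disjoint $\rho$-ovaloids tangent to a line $\ell$ with $\dot\ell\to0$. Suppose that $t_{K_1}<t_{K_2}$ have the same finite limit $s$, and that $n_{K_1}\to n$. Then $n_{K_2}\to-n$, and there are $\mu_1,\mu_2\to\infty$ with $\mu_1/\mu_2\to1$ such that the form $\nu=\mu_1\omega_{K_1}+\mu_2\omega_{K_2}$ has the following properties.
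\begin{enumerate}[\upshape(i)]
\item It converges to $\nu^\infty(\delta)=\beta\ip n{\dot\delta}+\ip p{\delta(s)}$ for some $\beta\ne0$ and $p\in\R^2$.
\item If $\delta\to0$ and $\ell+\delta$ meets $K_1$ before $K_2$, then $\nu(\delta)\le O(|\delta|^2)$.
\item If in addition $\delta/|\delta|\to e$, where $e(s)=0$ and $\ip n{\dot e}=0$, then $\nu(\delta)\le o(|\delta|^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inner balls of radius $1/\rho$ at the two points of tangency are disjoint, and the distance between these points tends to zero. So the two normals become opposite.

\medskip
\noindent\emph{Coordinates.} Write $y=(x,z)$, with $n$ the direction of the $z$-axis. Near the points of tangency, $K_1$ and $K_2$ are given by $z\le\varphi_1(t,x)$ and $z\ge\varphi_2(t,x)$. The function $\varphi_2-\varphi_1$ is uniformly strongly convex, and its gradient at the points of tangency tends to zero. It therefore has a minimum at distance $o(1)$ from them. The minimum value $\gamma$ is positive, because the bodies are disjoint. Move this minimum to $(t,x)=(0,0)$, and subtract from $z$ the affine function tangent to $\varphi_1$ there. In a neighborhood of the origin of fixed size we now have
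\[K_1=\{z\le-f_1(t,x)\},\qquad K_2=\{z\ge\gamma+f_2(t,x)\}.\]
Each $f_i$ vanishes at the origin together with its gradient, is uniformly strongly convex, and has uniformly bounded derivatives up to order five.

Write lines as $x=x_0+x_1t$, $z=z_0+z_1t$. Our change of coordinates acts affinely on lines, and the new coordinates of $\ell$ tend to $0$. Its linear part converges to the map given by $(x_0,z_0)=\delta(s)$ and $(x_1,z_1)=\dot\delta$.

\medskip
\noindent\emph{The two constraints.} For lines in a fixed small neighborhood of $0$, let
\[F_1=\max_t\bigl(-z_1t-f_1(t,x_0+x_1t)\bigr),\qquad F_2=\max_t\bigl(z_1t-f_2(t,x_0+x_1t)\bigr).\]
These maxima are attained at unique, uniformly nondegenerate points $\theta_1,\theta_2$ near $0$. By the implicit function theorem, the $\theta_i$ have uniformly bounded derivatives up to order four. The gradient of $F_i$ is that of the maximized function at $t=\theta_i$, so the $F_i$ have uniformly bounded derivatives up to order five.

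By $\rho$-convexity, a line close to $\ell$ can meet $K_i$ only near the origin. It meets $K_1$ if and only if $z_0-F_1\le0$, and $K_2$ if and only if $\gamma-z_0-F_2\le0$. When it meets $K_i$, its point with parameter $\theta_i$ lies in $K_i$. Both inequalities are equalities for $\ell$, and the differentials of their left-hand sides at $\ell$ are $k_1\omega_{K_1}$ and $k_2\omega_{K_2}$ with $k_1,k_2\to1$.

\medskip
\noindent\emph{A normal form.} The function $\Phi=F_1+F_2$ satisfies
\[\partial_{z_1}\Phi=\theta_2-\theta_1,\qquad\partial_{z_1}^2\Phi\ge c.\]
Let $z_1=\zeta(x_0,x_1)$ solve $\partial_{z_1}\Phi=0$, and note that $\zeta(0,x_1)=0$. At $z_1=\zeta$ we have $\theta_1=\theta_2$. Adding the two equations that define $\theta_1$ and $\theta_2$ shows that, at this point, $\Phi$ takes the value $-m(x_0,x_1)$, where
\[m(x_0,x_1)=\min_t\,(f_1+f_2)(t,x_0+x_1t).\]
We have $m\ge0$, $m(0,x_1)=0$ and $\partial_{x_0}^2m\ge c$, and $m$ also has uniformly bounded derivatives up to order five. Taylor's formula with integral remainder gives
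\[\Phi+m=(z_1-\zeta)^2A,\qquad m=x_0^2B,\]
where $A,B\ge c$ have uniformly bounded derivatives up to order three. Put $\psi=(z_1-\zeta)\sqrt A$ and $\chi=x_0\sqrt B$. Then
\[\Phi=\psi^2-\chi^2,\]
the sign of $\psi$ is that of $\theta_2-\theta_1$, and both $\psi$ and $\chi$ vanish on the linear subspace $Z=\{x_0=z_1=0\}$.

\medskip
\noindent\emph{The form $\nu$.} A line close to $\ell$ that meets $K_1$ before $K_2$ has $\Phi\ge\gamma$ and $\psi>0$. That is,
\[\psi\ge\sqrt{\gamma+\chi^2},\]
with equality for $\ell$. The right-hand side is a convex function of $\chi$, and its derivative at $\chi(\ell)$ is $k=\chi(\ell)/\psi(\ell)\in(-1,1)$. So the function $E=k\chi-\psi$ satisfies $E(\ell+\delta)\le E(\ell)$ for every $\delta$ as in~(ii). We define
\[\nu=dE_\ell=-\frac{d\Phi_\ell}{2\psi(\ell)}=\frac{k_1\omega_{K_1}+k_2\omega_{K_2}}{2\psi(\ell)}.\]
Since $\psi(\ell)\to0$, the coefficients $\mu_i$ behave as claimed.

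The function $E$ has uniformly bounded derivatives up to order three. Hence $\nu-dE_0\to0$. The form $dE_0$ vanishes on $Z$, and its coefficient of $z_1$ is $-\sqrt{A(0)}$. This gives~(i). Taylor's formula gives
\[\nu(\delta)\le-\tfrac12\,d^2E_0(\delta,\delta)+o(|\delta|^2),\]
which proves~(ii). In~(iii) we have $e\in Z$, and $d^2E_0$ vanishes on $Z\times Z$ because $E$ vanishes on $Z$.
\end{proof}

Call a family \emph{admissible} if it is as in Theorem~\ref{thm:helly}(a), or if it is as in Theorem~\ref{thm:helly}(b) and its members have $C^1$ boundaries. Call a displacement $\delta$ \emph{centered} if
\[\delta\neq0,\qquad\delta\to0,\qquad|\delta(0)|\le12\rho\,|\dot\delta|.\]
In that case $|\delta|\le13\rho|\dot\delta|$ and $|\delta(t)|\ge(|t|-12\rho)|\dot\delta|$. So, whenever \eqref{eq:basic} applies to a centered $\delta$ and a body with $|t_K|\to\infty$, we eventually have
\begin{equation}\label{eq:far}
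\omega_K(\delta)\le-c\,t_K^2\,|\delta|^2.
\end{equation}

\begin{lemma}\label{lem:cusp}
Let $G$ be a nonempty admissible family of at most five bodies, and let $\ell$ be a line with $\dot\ell\to0$ and $0\le g_K(\ell)\le6\rho$ for all $K\in G$. Assume the following.
\begin{itemize}
\item There are weights $\lambda_K>0$ with $\sum_{K\in G}\lambda_K\omega_K=0$.
\item Each $K\in G$ is either \emph{near}, meaning that $K$ is tangent to $\ell$ and $t_K$ converges, or \emph{far}, meaning that $|t_K|\to\infty$.
\item The displacements $\delta_1,\delta_2$ are centered. Each line $\ell+\delta_i$ meets all members of $G$, and meets the near ones in the same order as $\ell$.
\end{itemize}
Then, along a subsequence, there are unit vectors $w$ and numbers $\alpha_1,\alpha_2$ such that
\[\delta_i=\alpha_iw+O(\alpha_i^2)\qquad(i=1,2).\]
\end{lemma}

\begin{proof}
Let $\delta$ stand for either $\delta_1$ or $\delta_2$. By~\eqref{eq:far}, not all members of $G$ are far. Call the limit of $t_K$ the \emph{site} of a near body $K$. In case~(b), different bodies have different sites. In case~(a), two bodies with the same site have opposite limit normals, so a site carries at most two bodies.

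\medskip
\noindent\emph{Normalizing the relation.} At a site with two bodies, take the form $\nu$ of Lemma~\ref{lem:pair} and write
\[\lambda_{K_1}\omega_{K_1}+\lambda_{K_2}\omega_{K_2}=a\,\nu+a'\,\omega_{K_j},\qquad a>0,\quad a'\ge0,\]
for a suitable $j\in\{1,2\}$. In this way each site receives one contact form, and possibly a form $\nu$. By Lemma~\ref{lem:pair}(i), the forms at one site have linearly independent limits. The relation becomes
\begin{equation}\label{eq:relation}
\sum_fa_ff+\sum_{K\text{ far}}\lambda_K\omega_K=0,
\end{equation}
where $f$ runs over the forms at the sites and $a_f\ge0$. We rescale it so that $\max a_f=1$.

By~\eqref{eq:basic} and Lemma~\ref{lem:pair}(ii), every $f$ satisfies $f(\delta)\le O(|\delta|^2)$. Evaluating \eqref{eq:relation} at $\delta$ and using~\eqref{eq:far}, we find $\lambda_Kt_K^2=O(1)$ for every far $K$. The norm of $\omega_K$ is $\sqrt{1+t_K^2}$, so $\lambda_K\omega_K\to0$. Therefore
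\begin{equation}\label{eq:limit}
\sum_fa_f^\infty f^\infty=0.
\end{equation}

Call a form $f$ \emph{heavy} if $a_f^\infty>0$, and call a site heavy if it carries a heavy form. Call \emph{tight} the heavy forms and all contact forms attached to heavy sites. We claim that
\begin{equation}\label{eq:tight}
|f(\delta)|=O(|\delta|^2)\qquad\text{for every tight form }f.
\end{equation}
For heavy forms this holds because the terms of~\eqref{eq:relation} at $\delta$ sum to zero and are all at most $O(|\delta|^2)$. If $\nu=\mu_1\omega_{K_1}+\mu_2\omega_{K_2}$ is heavy, then
\[\omega_{K_1}(\delta)=\frac{\nu(\delta)-\mu_2\,\omega_{K_2}(\delta)}{\mu_1}\ge-O(|\delta|^2),\]
and likewise for $K_2$. This proves~\eqref{eq:tight}.

\medskip
\noindent\emph{The limits of the tight forms have rank at least three.} Suppose not. By~\eqref{eq:limit} there are two heavy sites $s_1\ne s_2$. Let $n_1,n_2$ be the limit normals of their contact forms. The values $\delta(s_1),\delta(s_2)$ are linear coordinates on the space of displacements. So the forms $\ip{n_1}{\delta(s_1)}$ and $\ip{n_2}{\delta(s_2)}$ are independent, and by our assumption they span all the limits of tight forms. Again by~\eqref{eq:limit}, there is a third tight form.

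If $s_3$ is another heavy site, with limit normal $n_3$, then $\delta(s_3)=\theta\delta(s_1)+(1-\theta)\delta(s_2)$ with $\theta\ne0,1$. So $n_3$ is parallel to both $n_1$ and $n_2$. If there is no other heavy site, then the third tight form is a form $\nu$, say at $s_1$. Since $\dot\delta=(\delta(s_2)-\delta(s_1))/(s_2-s_1)$, Lemma~\ref{lem:pair}(i) shows that $n_1$ is parallel to $n_2$. In both cases, all limit normals at heavy sites equal $\pm n$ for a single vector~$n$.

Let $e=\lim\delta/|\delta|$. By~\eqref{eq:tight} we have $\ip n{e(s_1)}=\ip n{e(s_2)}=0$, and so $\ip n{\dot e}=0$. For every body $K$ at a heavy site $s$, inequality~\eqref{eq:basic} now gives
\[\limsup\frac{\omega_K(\delta)}{|\delta|^2}\le-\frac{|e(s)|^2}{12\rho}.\]
Let $f$ be a heavy form at $s$. If $e(s)\ne0$, then $\limsup f(\delta)/|\delta|^2<0$; for $f=\nu$ we use here that $\mu_1,\mu_2\ge1$. If $e(s)=0$, then $\limsup f(\delta)/|\delta|^2\le0$; for $f=\nu$ this is Lemma~\ref{lem:pair}(iii). As $e\ne0$, the first case occurs at $s_1$ or at $s_2$. The forms that are not heavy contribute at most $o(|\delta|^2)$ to~\eqref{eq:relation}, and the far bodies contribute negative terms. So the left-hand side of~\eqref{eq:relation} is eventually negative at $\delta$, a contradiction.

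\medskip
We can thus pick three tight forms with independent limits. The space of displacements has dimension four, so their common kernel is eventually spanned by a unit vector $w$. By~\eqref{eq:tight}, the distance from $\delta_i$ to $\R w$ is $O(|\delta_i|^2)$.
\end{proof}

\section{Wrapping up}

\begin{proof}[Proof of Theorem~\ref{thm:helly}]
Call a family \emph{critical} if it has no transversal but all its proper subfamilies have one. If the theorem fails, there is a sequence of critical families $F$ of type~(a), or of type~(b), with $|F|\to\infty$. In case~(b) we add a small ball to each member, which keeps the family critical by compactness, and we double $\rho$. So we may assume that $F$ is admissible. The members of $F$ have diameter at most $2\rho$. By a volume argument, $O(L+1)$ of them meet any given segment of length $L$.

\medskip
\noindent\emph{Extremal lines.} Choose $K_0\in F$, and take a transversal of $F\setminus\{K_0\}$ as the $t$-axis. In each $K\ne K_0$ pick a point $(s_K,0)$. Let $A$ and $B$ be the members with the least and the largest $s_K$, so that $s_B-s_A\to\infty$. A line $\ell$ that meets $A$ and $B$ has slope $o(1)$, uniformly, and satisfies $|\ell(s)|\le4\rho$ for $s\in[s_A,s_B]$.

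Let $F'=F\setminus\{K_0,A,B\}$. For $P\in F'$, the transversals of $F\setminus\{P\}$ form a nonempty compact set. Let $\ell_P$ minimize $g_P$ on this set. Then
\[0<g_P(\ell_P)\le|\ell_P(s_P)|\le4\rho.\]
Consider the contact forms at $\ell_P$ of $P$ and of the members tangent to $\ell_P$. No displacement makes all of them negative, for by Lemma~\ref{lem:contact} a small step in that direction would improve $\ell_P$. So their convex hull contains zero. By Carath\'eodory's theorem there is a set $G_P$ of at most five of these bodies with
\[\sum_{K\in G_P}\lambda_K\omega_K=0,\qquad\lambda_K>0,\qquad\sum_{K\in G_P}\lambda_K=1.\]
Put $\tau_P=\sum_{K\in G_P}\lambda_Kt_K$.

\medskip
\noindent\emph{A common center.} Join distinct $P,Q\in F'$ by an edge if $Q\in G_P$ or $P\in G_Q$. This graph has at most $5|F'|$ edges, so it has an independent set $I$ with $|I|\ge|F'|/11$.

Let $P,Q\in I$ be distinct and let $\delta=\ell_Q-\ell_P$. The line $\ell_Q$ meets $P$, so $\delta\ne0$. It also meets every member of $G_P$. Summing~\eqref{eq:basic} with the weights $\lambda_K$ and using the convexity of $t\mapsto|\delta(t)|^2$, we get
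\[|\delta(\tau_P)|^2\le\sum_{K\in G_P}\lambda_K|\delta(t_K)|^2\le12\rho^2|\dot\delta|^2.\]
Hence $\dot\delta\ne0$ and $|\delta(\tau_P)|\le4\rho|\dot\delta|$. The same bound holds at $\tau_Q$, so $|\tau_P-\tau_Q|\le8\rho$. Shift the coordinate $t$ so that $\tau_P=0$ for one member $P$ of $I$. Then $|\delta(0)|\le12\rho|\dot\delta|$ for all pairs in $I$. Since all slopes tend to zero, all the differences $\ell_Q-\ell_P$ are centered.

\medskip
\noindent\emph{Three far members.} For $L\ge1$, the set $S$ of members of $F$ that meet the slab $|t|\le L$ has size $O(L)$. Let $L\to\infty$ so slowly that $|I|>|S|+2\,|S|!$. For $P\in I\setminus S$, the line $\ell_P$ meets all members of $S$. So there are three members $P,Q,R\in I\setminus S$ whose lines meet the members of $S$ in the same order.

We apply Lemma~\ref{lem:cusp} to $\ell=\ell_P$, $G=G_P$, $\delta_1=\ell_Q-\ell_P$ and $\delta_2=\ell_R-\ell_P$. Its hypotheses hold along a subsequence. Indeed, a member of $G_P$ with bounded $t_K$ eventually belongs to $S$; it therefore differs from $P$, and so is tangent to $\ell_P$. We obtain $\delta_i=\alpha_iw+O(\alpha_i^2)$.

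The body $P$ misses the slab, so $|t_P|\to\infty$. Both $\ell_Q$ and $\ell_R$ meet $P$, so~\eqref{eq:far} gives
\[\alpha_i\,\omega_P(w)\le-c\,t_P^2\,\alpha_i^2+O(|t_P|\,\alpha_i^2)<0\qquad(i=1,2).\]
Thus $\alpha_1$ and $\alpha_2$ have the same sign, and the angle between $\delta_1$ and $\delta_2$ tends to zero. This is the angle at $\ell_P$ of the triangle $\ell_P\ell_Q\ell_R$ in $\R^4$. Along a further subsequence, the same holds for the angles at $\ell_Q$ and at $\ell_R$. But the three angles add up to $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A smooth convex body of positive Gaussian curvature is a $\rho$-ovaloid for some $\rho$, by compactness, and so are its congruent copies. Hence Theorem~\ref{thm:helly}(a) shows that (i) implies~(iii). Clearly (iii) implies~(ii). That (ii) implies~(i) is Proposition~\ref{prop:flat} below.
\end{proof}

\section{Building families with large Helly number}\label{s:examples}

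Let $K\subset\R^d$ be a smooth convex body, scaled to have diameter at most $1/3$. For an integer $s$ and a unit vector $n\in\R^{d-1}$, let $K(s,n)$ be a translate of $K$ that touches the $t$-axis at $(s,0)$ with outer normal $(0,n)$. We only use translates whose principal curvatures at that point are positive.

Our families contain at most one translate for each $s$, and each translate is moved by a vector of length $O(\eta)$, where $\eta\to0$ is a positive parameter. For small $\eta$ they are thus at mutual distances at least $1/4$. Since the $t$-axis is the origin of the space of lines, we denote lines close to it by $\delta$.

\begin{lemma}\label{lem:expand}
There is a quadratic form $Q$, depending on $K(s,n)$, with the following property. Let $\theta$ be fixed, $\xi=O(\eta)$ and $\delta=O(\eta)$. For small $\eta$, the line $\delta$ meets $K(s,n)+(\eta\theta,\xi n)$ if and only if
\begin{equation}\label{eq:expand}
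\ip n{\delta(s)}\le\xi-\eta\theta\ip n{\dot\delta}+Q(\delta)+r,
\end{equation}
where the remainder $r$ is $O(\eta^3)$. Moreover,
\begin{equation}\label{eq:Q}
Q(\delta)\ge\frac{\ip n{\dot\delta}^2}{4\kappa}-\bar\kappa\,|\delta(s)|^2,
\end{equation}
where $\kappa$ is the normal curvature of $K(s,n)$ at $(s,0)$ in the direction of the axis, and $\bar\kappa$ is its largest principal curvature there.
\end{lemma}

\begin{proof}
Let $\pi$ be the orthogonal projection of $\R^{d-1}$ onto $n^\perp$, and let $\II$ be the second fundamental form at $(s,0)$. The body $K(s,n)$ meets the axis only at $(s,0)$. Near that point it is given by $\ip ny+f(t-s,\pi y)\le0$, where $f$ equals $\frac12\II$ up to terms of order three. So $\delta$ meets the moved body exactly when the function
\[\sigma\mapsto\ip n{\delta(s+\eta\theta+\sigma)}-\xi+f\bigl(\sigma,\pi\delta(s+\eta\theta+\sigma)\bigr)\]
has a nonpositive minimum near $0$. This function is uniformly strongly convex there, with derivative $O(\eta)$ at $0$. Its minimum is therefore attained at $\sigma=O(\eta)$. This gives~\eqref{eq:expand} with
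\[Q(\delta)=\max_\sigma\Bigl(-\sigma\ip n{\dot\delta}-\tfrac12\II\bigl(\sigma,\pi\delta(s)\bigr)\Bigr).\]
Finally, $\frac12\II(\sigma,\pi\delta(s))\le\kappa\sigma^2+\bar\kappa|\delta(s)|^2$, which gives~\eqref{eq:Q}.
\end{proof}

Both constructions contain $3(d-1)$ \emph{guards}, placed at $s=-1,\dots,-3(d-1)$. For each coordinate vector $e_j$ of $\R^{d-1}$, three consecutive guards have the normals $n=e_j,-e_j,e_j$. Each guard is moved by $(0,\eta n)$, and so lies in the halfspace $\ip ny\le\eta$.

The $j$-th coordinate of a transversal of the guards is an affine function that is at most $\eta$, then at least $-\eta$, then at most $\eta$, at three points spaced at least $1/3$ apart. Hence every transversal $\delta$ of the guards satisfies $|\delta|\le C_d\,\eta$, where $C_d$ depends only on $d$. Conversely, by~\eqref{eq:expand}, a line $\delta=\eta w+O(\eta^2)$ with $|w|\le1/(3d)$ meets all the guards when $\eta$ is small.

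\begin{proposition}\label{prop:flat}
If the Gaussian curvature of a smooth convex body $K\subset\R^3$ vanishes at some point, then families of pairwise disjoint translates of $K$ do not have a finite Helly number.
\end{proposition}

\begin{proof}
Fix $h$. Cover $[-C_3,C_3]$ by bounded open intervals $J_4,\dots,J_N$, so short that the closures of any $h$ of them fail to cover $[-1/20,1/20]$. Besides the guards we use the translates $K(s,n_s)$ for $s=1,\dots,N$, where
\[n_s=\sigma_s\frac{(-s,1)}{\sqrt{1+s^2}},\qquad\sigma_1=\sigma_3=1,\qquad\sigma_s=-1\text{ otherwise}.\]
For a line $\delta$, let $P_\delta(t)=\ip{(-t,1)}{\delta(t)}$. The linear map $\delta\mapsto P_\delta$ is onto the polynomials of degree at most two, and its kernel is spanned by $w(t)=(1,t)$. Lagrange interpolation gives, for each $s\ge4$, positive numbers $l_{s1},l_{s2},l_{s3}$ such that
\begin{equation}\label{eq:lagrange}
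\sigma_sP(s)+\sum_{i=1}^3l_{si}\,\sigma_iP(i)=0\qquad\text{whenever }\deg P\le2.
\end{equation}
Let $Q_s$ be the quadratic form of $K(s,n_s)$, and put
\[M_s=\sqrt{1+s^2}\,Q_s(w),\qquad B_s=M_s+\sum_{i=1}^3l_{si}M_i\quad(s\ge4).\]

\medskip
\noindent\emph{We can rotate $K$ so that all $B_s$ are positive.} The points of positive Gaussian curvature form a nonempty, proper, open subset of the connected surface $\partial K$. So this subset contains points where the smaller principal curvature is arbitrarily small. Rotate $K$ so that such a point has outer normal $(0,n_1)$, with the corresponding principal direction along the axis. The Gauss map is a local diffeomorphism there, so the curvature $\kappa$ of $K(1,n_1)$ stays small under small further rotations. By Sard's theorem, after almost every such rotation, all the normals that we use are regular values of the Gauss map. Then all points of contact have positive curvature, as required. By~\eqref{eq:Q}, all the $M_s$ are bounded below in terms of $K$ and $N$ alone, while $M_1$ is as large as we wish. Hence we can make every $B_s$ positive.

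\medskip
Move $K(s,n_s)$ by $(\eta\theta_s,\eta^2q_sn_s)$. For a line $\delta=\eta\alpha w+o(\eta)$, condition~\eqref{eq:expand} reads
\begin{equation}\label{eq:cond}
\sigma_sP_\delta(s)\le\eta^2\bigl(M_s\alpha^2+A_s(\alpha)+o(1)\bigr),
\end{equation}
where $A_s(\alpha)=\sqrt{1+s^2}\,q_s-\sigma_s\theta_s\alpha$ is an affine function that we are free to choose. We take $A_1=A_2=A_3=0$. For $s\ge4$ we choose $A_s$ so that the roots of $B_s\alpha^2+A_s(\alpha)$ are the endpoints of $J_s$.

Suppose that the whole family has a transversal $\delta$ for arbitrarily small $\eta$. Because of the guards, $\delta/\eta$ converges along a subsequence to some $w^*$ with $|w^*|\le C_3$. By~\eqref{eq:expand} we have $\sigma_sP_{w^*}(s)\le0$ for all $s$, and then~\eqref{eq:lagrange} forces $P_{w^*}=0$. So $w^*=\alpha w$ with $|\alpha|\le C_3$. Combining~\eqref{eq:cond} with~\eqref{eq:lagrange} yields $B_s\alpha^2+A_s(\alpha)\ge0$ for all $s\ge4$. Thus $\alpha$ lies in no $J_s$, a contradiction.

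Now take any $h$ indices $s\ge4$, and pick $\alpha\in[-1/20,1/20]$ outside the closures of their intervals. For a small $\beta>0$, choose $z$ with $\sigma_iP_z(i)=M_i\alpha^2-\beta$ for $i=1,2,3$. By~\eqref{eq:lagrange}, the chosen indices satisfy $\sigma_sP_z(s)<M_s\alpha^2+A_s(\alpha)$. So, for small $\eta$, the line $\eta\alpha w+\eta^2z$ meets the chosen translates, the first three translates, and the guards. Hence, for small $\eta$, any $h$ members of the family have a transversal, and the family has none.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Orthogonal projection onto $\R^4$ maps $K_\eps$ onto its section by $\R^4$, which is the same quartic in dimension four. So translates by vectors of $\R^4$ have a transversal if and only if their sections do, and we may assume that $d=4$. We work with $K=\frac1{10}K_\eps$, where $\eps<1$. At every point of contact we then have $\kappa=10\eps$ and $\bar\kappa=10$.

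For $s=1,\dots,5$ let
\[n_s=(-1)^s\frac{(1,s,s^2)}{|(1,s,s^2)|},\qquad\lambda_s=\binom4{s-1}\,|(1,s,s^2)|.\]
The map that sends $\delta$ to $\ip{(1,t,t^2)}{\delta(t)}$ is onto the polynomials of degree at most three. Its kernel $W$ is the plane of the lines
\[w(t)=\alpha\,(t,-1,0)+\beta\,(0,t,-1).\]
So the five forms $\ip{n_s}{\delta(s)}$ have common kernel $W$. Up to scaling, the only linear relation between them is the vanishing of fourth differences,
\begin{equation}\label{eq:fourth}
\sum_{s=1}^5\lambda_s\ip{n_s}{\delta(s)}=0.
\end{equation}
On $W$, the number $\ip{n_s}{\dot w}$ is a nonzero multiple of $\alpha+\beta s$. By~\eqref{eq:Q}, the form $Q=\sum\lambda_sQ_s$ is therefore positive definite on $W$ if $\eps$ is small. We fix such an $\eps$.

Choose $q>0$ so small that $Q(w)\le4q$ implies $|w|\le1/12$ on $W$. Equip $W$ with the Euclidean norm $\|w\|=\sqrt{Q(w)/q}$ and its inner product $(\cdot\,,\cdot)$. Move each of the five translates $K(s,n_s)$ by $(0,\xi n_s)$, where $\xi=-\eta^2q/\sum\lambda_s$. From~\eqref{eq:expand} and~\eqref{eq:fourth} we obtain two facts.
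\begin{itemize}
\item If $\delta$ meets the five translates and $\delta/\eta\to w$, then $w\in W$ and $\|w\|\ge1$.
\item If $w\in W$ and $\|w\|>1$, then there is a $z$ such that $\eta w+\eta^2z$ meets the five translates for small $\eta$.
\end{itemize}
For the second fact, we need $\ip{n_s}{z(s)}<Q_s(w)-q/\sum\lambda_j$ for all five $s$. This system is solvable because \eqref{eq:fourth} is the only relation, and the $\lambda$-weighted sum of the right-hand sides is $Q(w)-q>0$.

Let $N\ge5$, let $b_1,\dots,b_N$ be the vertices of a regular polygon inscribed in the unit circle of $W$, and choose $a$ with $\cos(2\pi/N)<a<\cos(\pi/N)$. For every $s$, the map $w\mapsto w(s)$ is injective on $W$. So there are unit vectors $m_j\in\R^3$ and numbers $k_j>0$ such that
\[\ip{m_j}{w(5+j)}=k_j\,(b_j,w)\qquad\text{for all }w\in W.\]
Add to the family the guards and the $N$ translates $K(5+j,m_j)+(0,\eta k_ja\,m_j)$.

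Suppose that this family has a transversal $\delta$ for arbitrarily small $\eta$. Then $\delta/\eta$ has a limit point $w\in W$ with $\|w\|\ge1$ and, by~\eqref{eq:expand}, with $(b_j,w)\le a$ for all $j$. The latter inequalities give $\|w\|\le a/\cos(\pi/N)<1$, a contradiction.

On the other hand, a vector $w$ slightly longer than $b_j$ and in the same direction has $1<\|w\|\le2$ and $(b_i,w)<a$ for all $i\ne j$. The corresponding line $\eta w+\eta^2z$ meets every member except possibly the $j$-th of the $N$ added translates. So, for small $\eta$, any $N-1$ members have a transversal. Since $N$ is arbitrary, the theorem follows after scaling by $10$.
\end{proof}

\section{Concluding remarks}

The proof of Theorem~\ref{thm:helly} is by contradiction and gives no explicit bound. Some dependence on the shape is unavoidable. Indeed, the proof of Proposition~\ref{prop:flat} only needs one very small normal curvature, so it shows that the Helly number for disjoint translates of $K_\eps\subset\R^3$ tends to infinity as $\eps\to0$. It would be interesting to know the order of growth of the Helly numbers in Theorem~\ref{thm:helly} as functions of~$\rho$.

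\bigskip

The role of the dimension is visible in Lemma~\ref{lem:cusp}. In $\R^3$, three independent constraints leave a single direction free in the space of lines. In $\R^4$, the five constraints in the proof of Theorem~\ref{thm:four} leave a plane free, and the second-order terms cut a hole in it. For $d\ge4$, balls have a finite Helly number~\cite{cghp} and $K_\eps$ does not. We do not know which smooth bodies do, or even whether all bodies sufficiently $C^2$-close to a ball are among them.

\end{document}
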